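# Short proofs for tournament fixing with parameters centred on the favourite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Peng, Wang and Xiao proved that Tournament Fixing is fixed-parameter tractable in the in-degree or the out-degree of the favourite. They also proved that it is NP-hard when any of four subset feedback numbers equals 1, and when both neighbourhoods of the favourite are acyclic. We give a short, elementary proof of this whole classification. Our in-degree algorithm uses only enumeration and bipartite matching, and it is faster than theirs. Our hardness proof starts from 3-SAT and includes a one-page proof that Tournament Fixing is NP-hard. As a complement, we show that the optimal dependence on the in-degree $k$ is $2^{\Theta(2^k)}$ under the Exponential Time Hypothesis.

## 1. Introduction

An instance of the *Tournament Fixing Problem* (TFP) consists of a tournament $D$ on $n$ players, where $n$ is a power of two, and a favourite player $v$. An arc $xy$ means that $x$ beats $y$. We say that $v$ *can win* if some seeding of the balanced knockout competition makes $v$ the champion. The problem is to decide whether $v$ can win.

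Write $N^-(v)$ and $N^+(v)$ for the in- and out-neighbourhoods of $v$. The *sfas-v*, *sfas-in* and *sfas-out* numbers are the least numbers of arcs whose deletion destroys all cycles meeting $\{v\}$, $N^-(v)$ and $N^+(v)$, respectively. The *sfvs-v* number is the least number of players other than $v$ whose deletion destroys all cycles through $v$.

**Theorem 1.**

- **(a)** TFP can be solved deterministically in time $2^{(k+3)2^k}n^{O(1)}$, where $k=|N^-(v)|$.
- **(b)** TFP can be solved in time $2^{2^\ell}n^{O(1)}$, where $\ell=|N^+(v)|$.
- **(c)** For each of the sfas-v, sfvs-v, sfas-in and sfas-out numbers, TFP is NP-complete when that number equals 1.
- **(d)** TFP is NP-complete when $N^-(v)$ and $N^+(v)$ both induce acyclic tournaments.

### Previous proofs

Apart from the better running time in (a), Theorem 1 is due to Liu, Peng, Wang and Xiao [6]. The degree results first appeared in [11]. I know of no other proofs.

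Their proof of (a) passes from "nice seedings" to "winning-witness forests". It finds such a forest by colour coding [1] and a reduction to a subgraph isomorphism algorithm [3], and it derandomises using [7]. The deterministic running time is $(2e)^{(1+o(1))k2^k}n^{O(1)}$.

Their proof of (c) starts from the NP-hardness of TFP, due to Aziz et al. [2], and analyses two reductions by counting survivors round by round. Their proof of (d) also goes inside the construction of [2], with its choice, clause/garbage and filler gadgets. A case analysis shows that this construction splits into two acyclic sets.

### What is new

The new proof rests on three observations.

1. **Most matches need not be checked** (Section 3). All but $O(2^k)$ players beat so many others that we can always find them fresh opponents. Once the matches between such players are ignored, what remains is a bipartite matching problem. No colour coding, subgraph isomorphism or derandomisation is needed.
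2. **All knockout trees of a given size have the same sum of depths** (Section 4). We can therefore complete a suitable layered digraph to a tournament in which none of the added arcs is usable. This replaces the construction of [2]. The two acyclic sets are simply the even and the odd layers.
3. **One inequality between subtree sizes** replaces all the round-by-round counting (Section 5).

The proofs of (a), (c) and (d) use only the polynomial solvability of bipartite matching and the NP-hardness of 3-SAT. The proof of (b) was already two lines long, and we repeat it for completeness.

Section 6, which is not needed for Theorem 1, proves the following new result. It answers the question in [6] of improving the dependence on the in-degree.

**Theorem 2.** TFP can be solved deterministically in time $2^{O(2^k)}n^{O(1)}$, where $k=|N^-(v)|$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $2^{o(2^k)}n^{O(1)}$.

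### Borrowed ideas

The idea that every round should eliminate an in-neighbour of $v$ comes from [6, 11]. Guessing a small part of a solution and completing it later is also the strategy of [8, 12]. Aziz et al. [2] already orient a binomial tree against a linear order, though a different order from ours, and [6] colours that tree by depth parity. The gadget of Section 5 is a symmetric form of the one in [6], and the arc reversal used for (d) is theirs.

## 2. Brackets

The *binomial tree* $T_h$ of height $h$ records who beats whom in a knockout competition with $h$ rounds. Its vertices are the subsets of $\{1,\dots,h\}$, and its root is $\emptyset$. Each $S\neq\emptyset$ receives an arc from its parent $S\setminus\{\min S\}$, and we say that $S$ *loses in round* $\min S$. The depth of $S$ is $|S|$. The *subtree* of a vertex consists of that vertex and all its descendants.

Three facts are immediate from the definition.

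- **(T1)** $T_{h+1}$ consists of two copies of $T_h$ and an arc between their roots.
- **(T2)** The subtree of any vertex is a copy of some $T_r$, and the subtrees of its children are then copies of $T_0,\dots,T_{r-1}$. In particular, every non-leaf has a leaf child, and a child's subtree is at most half as large as its parent's.
- **(T3)** Deleting the arcs of round $i$ from $T_h$ leaves disjoint binomial trees. These are the subtrees of the losers of round $i$, and a copy of $T_{h-1}$ formed by the sets not containing $i$.

A *bracket* is a subgraph of $D$ that is a copy of a binomial tree. Thus $v$ can win if and only if some spanning bracket has root $v$, as observed in [10]. We call such a bracket *winning*.

By (T1), two disjoint brackets of equal size can be *merged* by letting their roots play. In particular, any $2^h$ players span a bracket.

## 3. The degree parameters

Let $B=N^-(v)$, $k=|B|$ and $m=2^k$.

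A *plan* is a forest of disjoint binomial trees, on some of the players, in which every player of $B$ appears as a non-root and $v$ does not appear as a non-root. The arcs of a plan need not be arcs of $D$. Those that are not are called *false*.

A plan is *small* if the heights of its trees are positive and sum to at most $k$. A small plan with heights $h_1,h_2,\dots$ has $\sum_j 2^{h_j}\le\prod_j 2^{h_j}\le m$ players.

**Lemma 3.** Every plan contains a small plan as a subgraph.

*Proof.* Take a minimal subgraph that is still a plan. It has no tree of height 0, since such a tree could be deleted. In each round of each tree, some player of $B$ loses, since otherwise the arcs of that round could be deleted by (T3). Each player loses at most once, so the heights sum to at most $k$. ∎

Let $W$ consist of $v$, the players of $B$, and all players of out-degree less than $2m$. If there are $s$ players of the last kind, counting the arcs among them gives $\binom s2\le s(2m-1)$, so $s<4m$. Hence $|W|\le 4m+k<5m$.

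Call a plan *good* if no false arc has an end in $W$.

**Lemma 4.** The favourite can win if and only if there is a small good plan.

*Proof.* A winning bracket is a plan without false arcs. By Lemma 3 it contains a small plan, also without false arcs.

Conversely, choose a good plan with as few false arcs as possible. By Lemma 3 we may take it to be small. Suppose that it has a false arc $xy$, so that $x,y\notin W$. Then $x$ beats at least $2m$ players, of whom at least $m$ are outside the plan. None of them is $v$, because $x\notin B$.

From these unused players, form a bracket of the same size as the subtree of $y$. Attach it to $x$ in place of that subtree, and keep the subtree of $y$ as a separate tree. Since $y\notin B$, the result is a good plan with fewer false arcs, a contradiction.

So the plan consists of brackets. Add every unused player as a one-player bracket, and merge brackets of equal size for as long as possible. No root is ever in $B$, so $v$ remains a root. At the end, the sizes are distinct powers of two whose sum $n$ is a power of two. Hence only one bracket is left, and it is winning. ∎

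**Proof of Theorem 1(a).** We search for a small good plan.

There are $m$ lists of positive heights with sum at most $k$. For each list, take the corresponding forest of binomial trees, which has at most $m$ nodes. Try every way of writing a player of $W$ on some of the nodes and leaving the others blank. There are at most $(5m)^m$ such guesses for each list. Keep a guess only if:

- the written players are distinct;
- every player of $B$ is written on a non-root, and $v$ is not written on a non-root;
- every arc between two written nodes is an arc of $D$.

It remains to fill the blanks with distinct players outside $W$, so that every arc between a blank and a written node becomes an arc of $D$. *There is no condition on an arc between two blanks.* Each blank therefore has a fixed list of admissible players, and one bipartite matching computation decides whether the blanks can be filled.

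The total time is $(5m)^m(mn)^{O(1)}$, which is $O((8m)^m)\,n^{O(1)}$. Finally, $(8m)^m=2^{(k+3)2^k}$. ∎

**Proof of Theorem 1(b)** (as in [6, 11]). The champion wins $\log_2 n$ matches, so we reject if $n>2^\ell$. Otherwise we run the $2^n n^{O(1)}$-time algorithm for TFP of [3, 5]. ∎

## 4. Tournament fixing is NP-hard

**Proposition 5.** From a 3-CNF formula one can construct, in polynomial time, a TFP instance $(H,r)$ and a partition of its players into two acyclic sets, such that $r$ can win if and only if the formula is satisfiable.

*Proof.* **The formula.** As in [9], give each occurrence of a variable its own copy of that variable, and tie the copies together by a cycle of implications. Every literal now lies in at most two clauses.

Let the variables be $z_1,\dots,z_q$. An assignment satisfies at most $2q$ clauses, so we may assume that there are at most $2q$ clauses. Add *dummy* clauses, each containing all the literals, until there are exactly $2q$ clauses $c_1,\dots,c_{2q}$.

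**A layered digraph.** Take the least $h\ge4$ with $\binom{h-4}{\lfloor (h-4)/2\rfloor}\ge q$. This binomial coefficient is at least $2^{h-4}/(h-3)$, so $2^h=O(q\log q)$.

In $T_h$, choose $q$ sets $s_1,\dots,s_q$ of equal size, each with minimum 4. Their subtrees are disjoint copies of $T_3$, all at the same depth. Name the vertices of the $i$-th copy as follows, where ¬z_i is the negation of $z_i$.

```
s_i ─┬─> ¬z_i
     ├─> a_i ───> b_i
     └─> z_i ─┬─> c_{2i-1}
              └─> c_{2i} ───> p_i
```

Every literal and every clause is now a vertex. Obtain a digraph $G$ from $T_h$ in three steps:

1. Delete the arcs entering the clauses.
2. Add an arc from each literal to every clause containing it.
3. Join every clause to every $p_i$ by an arc directed towards $p_i$.

Call $|S|$ the *level* of the vertex $S$. Every arc of $G$ increases the level by exactly one.

**The tournament.** List the vertices in order of nondecreasing level. Let $H$ contain the arcs of $G$, and for every other pair let the later vertex beat the earlier one. The favourite is $r=\emptyset$.

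No arc of $G$ joins two levels of the same parity. So the even levels form an acyclic set in $H$, and so do the odd levels.

**Every winning bracket lies in $G$.** Arcs of $G$ increase the level by one, and the other arcs of $H$ do not increase it. Hence, in a winning bracket, each vertex $S$ has depth at least $|S|$, with equality only if the path from $r$ to $S$ lies in $G$. But the bracket is a copy of $T_h$, so its depths sum to $\sum_S|S|$. Equality therefore holds for every $S$.

**A winning bracket gives a satisfying assignment.** In $G$, the only arc entering $b_i$ comes from $a_i$, and the only arc entering $a_i$ comes from $s_i$. So neither $a_i$ nor $s_i$ is a leaf of the bracket. By (T2), $s_i$ has a leaf child, which must be $z_i$ or $\neg z_i$.

We can therefore make all non-leaf literals true simultaneously. The parent of each clause is a non-leaf literal contained in that clause, so every clause is satisfied.

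**A satisfying assignment gives a winning bracket.** Assign each non-dummy clause to a true literal that it contains. Each of the $q$ true literals receives at most two clauses. Distribute the dummy clauses so that each true literal receives exactly two.

Make these two clauses the children of that literal. For each $i$, put $p_i$ below one of the two clauses assigned to the true literal of $z_i$. Every other non-root vertex keeps its parent from $T_h$.

The subtree of each $s_i$ is again a copy of $T_3$, so this is a winning bracket. ∎

## 5. One gadget for parts (c) and (d)

Let $(X,x)$ and $(Y,y)$ be disjoint TFP instances with $N$ players each. Let $Z$ be an acyclic tournament on $2N$ further players, with source $v$. Join them into a tournament $J$ on $4N$ players by the following rule:

> All of $Z$ beats all of $X$. All of $Y$ beats all of $X\cup Z$, except that $x$ beats $y$.

Thus $xy$ is the only arc entering $Y$, and it is also the only arc leaving $X$.

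**Lemma 6.** The player $v$ can win $J$ if and only if $x$ can win $X$ and $y$ can win $Y$. In that case, $v$ can win without meeting any player of $X$ other than $x$.

*Proof.* Suppose that $x$ wins $X$ and $y$ wins $Y$. Let $x$ then beat $y$, while $v$ wins $Z$. In the final, $v$ beats $x$.

Conversely, take a winning bracket of $J$, and let $U_x$ and $U_y$ be the vertex sets of the subtrees of $x$ and $y$. Since $xy$ is the only arc entering $Y$, the player $y$ is a child of $x$, and $Y\subseteq U_y$. As $x$ is not the root, (T2) gives

$$N\le |U_y|\le \tfrac12|U_x|\le \tfrac14\cdot 4N. \tag{1}$$

So equality holds throughout. Hence $U_y=Y$, and $y$ can win $Y$.

By (T1), the rest of the subtree of $x$ is a bracket on $N$ players with root $x$. It avoids the only arc leaving $X$, so it spans $X$. ∎

TFP is clearly in NP, so only hardness remains to be proved. Let $(H,r)$ be the instance from Proposition 5. Let one of $(X,x)$ and $(Y,y)$ be $(H,r)$, and let the other be an acyclic tournament of the same size with its source as favourite. By Lemma 6, $v$ can win $J$ if and only if the formula is satisfiable.

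**Proof of Theorem 1(c).** The cycle $v\to x\to y\to v$ shows that all four numbers are at least 1. After the arc $xy$ is deleted, every remaining cycle lies inside $H$. So the sfas-v number is 1, and deleting $x$ instead shows that the sfvs-v number is 1.

Now $N^-(v)=Y$. If we choose $X=H$, no remaining cycle meets $N^-(v)$, so the sfas-in number is 1. If we choose $Y=H$, no remaining cycle meets $N^+(v)$, so the sfas-out number is 1. ∎

**Proof of Theorem 1(d).** Choose $X=H$, and let $X_0,X_1$ be its two acyclic sets, with $x\in X_0$. Reverse all arcs from $v$ to $X_1$.

This does not change the answer. A winning bracket cannot use the new arcs, because they enter $v$, and by Lemma 6 the old arcs are not needed. We now have

$$N^+(v)=(Z\setminus\{v\})\cup X_0,\qquad N^-(v)=Y\cup X_1 .$$

In each union, both parts are acyclic and all of the first part beats all of the second. So both neighbourhoods are acyclic. ∎

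This completes the proof of Theorem 1.

## 6. Complement: the optimal dependence on the in-degree

We now prove Theorem 2, using two further published results.

- **Perfect hashing [7].** In time $2^{O(m)}n^{O(1)}$ one can construct a family of $m$-colourings of an $n$-element set such that every subset of size at most $m$ receives distinct colours in some member of the family.
- **A linear-size reduction [2].** An instance of 3-SAT with $q$ variables, in which each literal occurs at most twice, reduces in polynomial time to TFP with $O(q)$ players. Together with [4, 9], this shows that under ETH, TFP on $N$ players has no $2^{o(N)}$-time algorithm.

**Upper bound.** Use the notation of Section 3. By Lemma 4 and its proof, $v$ can win if and only if there is a plan without false arcs, and such a plan can be chosen with at most $m$ players. We find one by colour coding [1].

For each colouring in the perfect hash family, recolour the players of $B$ with $k$ new, distinct colours. For a colour set $C$ whose size is a power of two, consider the brackets that use each colour of $C$ exactly once, use no other colour, and do not have $v$ as a non-root. Let $R(C)$ be the set of their roots.

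If $|C|=1$, then $R(C)$ is a colour class. Otherwise, by (T1), $x\in R(C)$ exactly when $C$ splits into equal halves $C_1,C_2$ such that $x\in R(C_1)$ and $x$ beats a player of $R(C_2)\setminus\{v\}$.

Accept if the $k$ new colours can be covered by disjoint sets $C$ with $R(C)\not\subseteq B$. Such sets give a plan without false arcs. Conversely, a small plan without false arcs gives such sets in any colouring that is injective on it.

Computing $R$ and testing for the cover both take time $3^{m+k}(mn)^{O(1)}$, by dynamic programming over colour sets. The total time is $2^{O(2^k)}n^{O(1)}$.

**Lower bound.** Let $(X,x)$ be any instance with $N=2^h$ players. Join $X$, $Y$ and $Z$ by the rule of Section 5, with the following choices:

- $Y=\{y_0,\dots,y_h\}$ and $y=y_0$. Each $y_i$ with $i<h$ beats $y_{i+1}$, and in every other pair the larger index wins.
- $Z$ is acyclic with source $v$ and has $3N-h-1$ players.

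There are again $4N$ players, and $v$ has in-degree $k=h+1$. We claim that $v$ can win if and only if $x$ can win $X$.

Suppose that $x$ can win $X$. Place $y_0,\dots,y_h$ along the longest directed path of $T_h$. Replace each subtree hanging from this path by a bracket of the same size on unused players of $Z\setminus\{v\}$. This gives a bracket on $N$ players with root $y$. Let $x$ win $X$ and beat $y$. Let $v$ win the remaining $2N$ players of $Z$ and beat $x$.

Conversely, in a winning bracket, $y$ is a child of $x$ and all of $Y$ lies in the subtree of $y$, as before. The path from $y_0$ to $y_h$ stays in $Y$, since it could not re-enter $Y$ after leaving. Each step raises the index by at most one. So the subtree of $y$ has height at least $h$, and hence at least $N$ players. Thus (1) holds, and $x$ can win $X$ exactly as in Lemma 6.

Since $2^k=2N$, an algorithm with running time $2^{o(2^k)}n^{O(1)}$ would solve $(X,x)$ in time $2^{o(N)}$, contradicting ETH. ∎

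**Remark.** Proposition 5 also recovers the ETH lower bound of [6, 11] for the out-degree. In $H$ the favourite has out-degree $\ell=h$. We have $2^h=O(q\log q)$, where $q$ is linear in the number of clauses of the original formula. For any constant $c>1$, an algorithm with running time $2^{2^{\ell/c}}n^{O(1)}$ would therefore decide 3-SAT in time $2^{o(q)}$. By [4], this contradicts ETH.

## References

1. N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42 (1995), 844–856.
2. H. Aziz, S. Gaspers, S. Mackenzie, N. Mattei, P. Stursberg and T. Walsh. Fixing a balanced knockout tournament. *AAAI 2014*, 552–558.
3. S. Gupta, S. Roy, S. Saurabh and M. Zehavi. Winning a tournament by any means necessary. *IJCAI 2018*.
4. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001), 512–530.
5. M. P. Kim and V. Vassilevska Williams. Fixing tournaments for kings, chokers, and more. *IJCAI 2015*.
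6. Y. Liu, J. Peng, Z. Wang and M. Xiao. The role of degrees and acyclic neighborhoods in the complexity of tournament fixing. arXiv:2602.13422, 2026.
7. M. Naor, L. J. Schulman and A. Srinivasan. Splitters and near-optimal derandomization. *FOCS 1995*, 182–191.
8. M. S. Ramanujan and S. Szeider. Rigging nearly acyclic tournaments is fixed-parameter tractable. *AAAI 2017*.
9. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8 (1984), 85–89.
10. V. Vassilevska Williams. Fixing a tournament. *AAAI 2010*, 895–900.
11. Z. Wang, J. Peng, Y. Liu and M. Xiao. How hard is it to rig a tournament when few players can beat or be beaten by the favorite? *AAAI 2026*; arXiv:2601.08530.
12. M. Zehavi. Tournament fixing parameterized by feedback vertex set number is FPT. *AAAI 2023*, 5876–5883.
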